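\documentclass[twocolumn,a4paper,prl,aps]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\ii}{{\mathrm i}}
\newcommand{\wL}{\omega_{\text{L}}}
\newcommand{\wc}{\omega_{\text{c}}}
\newcommand{\HB}{H_{\text{B}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Exponentially accurate Floquet dynamics of driven open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We reduce the joint dynamics of a rapidly driven system and a bosonic bath to that of an explicit static Hamiltonian, with a rigorous error that is exponentially small in the driving frequency $\wL$ and at most linear in time. The reduction holds at every coupling strength and temperature, and uses neither a Markov approximation nor a cutoff on the number of bosons. For an Ohmic bath with exponential cutoff $\wc$, the error is bounded by $t\exp[-(1-o(1))\wL/2\wc]$, and the constant in the exponent cannot be improved in general. For the driven spin-boson model we prove upper and lower bounds on the absorbed power that fix it to be $\exp[-(1+o(1))\wL/\wc]$ at generic driving amplitudes, whatever the coupling and temperature. We also show that the populations cannot relax before the corresponding exponentially long time.
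\end{abstract}

\maketitle

\textit{Introduction:-}
A system that is driven much faster than it can respond behaves, for a while, as if its Hamiltonian were static. Floquet theory~\cite{Shirley} and its high-frequency expansions~\cite{Casas,Bukov,Eckardt} turn this observation into a method. A bosonic bath puts the method in question, because the coupling is unbounded and the spectrum offers resonances with every harmonic of the drive. The usual way around this difficulty is to eliminate the bath in the weak-coupling limit~\cite{Kohler,Grifoni,Kofman}.

Restrepo \textit{et al.}~\cite{Restrepo} kept the bath and expanded the evolution operator of the full system instead. They obtained a closed form at first order in $1/\wL$ for arbitrary coupling, which they tested numerically. This leaves open how large the error is, for how long a static description can hold, and how fast the drive eventually heats the bath.

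Exponentially accurate averaging by optimal truncation is known in classical mechanics~\cite{Neishtadt,Ramis} and, with a stretched exponential, for Hamiltonian partial differential equations with analytic data~\cite{Matthies}. Its quantum counterpart, Floquet prethermalization~\cite{Kuwahara,Abanin,Else}, requires bounded local terms and bounds the heating rate from above only. For unbounded Hamiltonians, the closest work is that of Burgarth \textit{et al.}~\cite{Burgarth}. They show in great generality that the Floquet-Magnus expansion of any fixed order $N$ has an error $\mathcal O(\wL^{-N-2})$ over a fixed number of periods. Their main theorems do not determine how the constants grow with $N$ or with time. For spin-boson models there are also lowest-order error bounds on dynamical decoupling~\cite{Hahn} and on the rotating-wave approximation~\cite{Balmaseda}.

In this letter we control all orders and all times at once, for a continuum of modes at any temperature. The error becomes exponentially small, and for the Ohmic bath we obtain the best possible constant in the exponent. We first construct the expansion and state the general bounds. We then apply them to the spin-boson model of Ref.~\cite{Restrepo}, where a matching lower bound gives the exact heating exponent at arbitrary coupling. All proofs are in the supplemental material.

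\textit{Floquet theorem and expansion to all orders:-}
Let $\theta=\wL t$, $\epsilon=1/\wL$ and $T=2\pi/\wL$. Consider $H(\theta)=\HB+W(\theta)$ with $W$ of period $2\pi$. The Floquet form of its propagator is $U(t)=P(\theta)^{-1}e^{-\ii(\HB+D)t}$, where $P$ is periodic and
\begin{align}\label{floquet}
\partial_\theta P=\ii\epsilon\,[PH-(\HB+D)P],\qquad P(0)=1 .
\end{align}
We insert the formal series $P=\sum_n\epsilon^nP_n$ and $D=\sum_n\epsilon^nD_n$, with $P_0=1$, and write $\delta=\ii[\HB,\,\cdot\,]$. This gives
\begin{align}\label{recursion}
\partial_\theta P_{n+1}=-\delta P_n+\ii P_nW-\ii\sum_{j=0}^nD_jP_{n-j},
\end{align}
with $P_{n+1}(0)=0$. Periodicity requires the right-hand side to have zero mean, which fixes $D_n$. This is the Floquet-Magnus expansion~\cite{Casas}. Its truncations are
\begin{align}\label{trunc}
H^{[N]}=\HB+\sum_{n=0}^{N}\epsilon^nD_n,\qquad
P^{[N]}=\sum_{n=0}^{N+1}\epsilon^nP_n .
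\end{align}

\textit{Exponentially accurate solution:-}
We study couplings of the form
\begin{align}\label{model}
W(\theta)=h(\theta)+S(\theta)X ,
\end{align}
where $h$ and $S$ are bounded self-adjoint system operators, norm continuous in $\theta$, and $X$ is a field of the bath. The Hamiltonian $S(\omega_0+X)+A\cos(\wL t)V+\HB$ of Ref.~\cite{Restrepo}, with bounded $S$ and $V$, takes this form in the frame rotating with the drive. In that case $h=\omega_0S(\theta)$ and
\begin{align}\label{rot}
S(\theta)=e^{\frac{\ii}{2}\xi V\sin\theta}\,S\,e^{-\frac{\ii}{2}\xi V\sin\theta},\qquad \xi=2A/\wL .
\end{align}
Equation~\eqref{model} is more general, as it assumes no symmetry of the drive.

The bath has spectral density $J$ and inverse temperature $0<\beta\le\infty$. We use the standard purification of its thermal state~\cite{Araki,Tamascelli}, which is the vacuum $\Omega$ of modes $a_\omega$, $\omega\in\mathbb R$, with
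\begin{gather}
\HB=\int\omega\,a^\dagger_\omega a_\omega\,d\omega,\quad
X=\int\!\sqrt{J_\beta}\,(a_\omega+a_\omega^\dagger)\,d\omega,\nonumber\\
J_\beta(\omega)=\frac{\mathrm{sgn}(\omega)J(|\omega|)}{1-e^{-\beta\omega}} .
\end{gather}
The initial state is $\psi_0=\varphi\otimes\Omega$, with $\varphi$ any unit vector of the system. Mixed states follow by averaging. We write $\psi(t)=U(t)\psi_0$, and $\av{\cdot}_t$ for expectation values in this state. The heat delivered to the bath is $Q(t)=\av{\HB}_t$.

Our only assumption on the bath concerns its correlation function $C(t)=\int J_\beta(\omega)e^{-\ii\omega t}d\omega$. Fix a unit of energy, so that all quantities are dimensionless. We require that $C$ is smooth and that, for some $r>0$,
\begin{align}\label{gamma}
\gamma=\sum_{k\ge0}\frac{c_kr^k}{k!}<\infty,\quad
c_k=\max\{|C^{(k)}(0)|,\|C^{(k)}\|_{1}\},
\end{align}
where $\|\cdot\|_1$ is the norm of $L^1(\mathbb R)$. The number $\gamma$ need not be small. Choose any $0<s<r$, let $v=\max_\theta(\|h\|+\|S\|)>0$, and set
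\begin{align}\label{kappa}
w=\frac{32\,v\,s}{1-s/r},\qquad
\kappa=e^{w+2v\gamma w+\gamma w^2/2}.
\end{align}
These constants are independent of $t$, $N$ and $\wL$. For Eq.~\eqref{rot} they are also independent of $A$.

The operator $H^{[N]}$ is symmetric, but it contains products of up to $N+1$ fields and need not be bounded below. It always has self-adjoint extensions, if necessary in a larger Hilbert space, and $e^{-\ii H^{[N]}t}$ may refer to any one of them. We measure the error by
\begin{align}\label{error}
\Delta_N(t)=\big\|P^{[N]}(\wL t)\psi(t)-e^{-\ii H^{[N]}t}\psi_0\big\| .
\end{align}
At $t=nT$ we have $P^{[N]}=1$, so this is the distance between the exact and the static evolution of the full system-bath state.

\textbf{Result 1.} For all $t\ge0$ and all $N\ge0$ with $N+2\le s\wL/2$,
\begin{align}\label{resN}
\Delta_N(t)\le3\sqrt\kappa\;\wL t\,(N+2)!\Big(\frac{2}{s\wL}\Big)^{N+2}.
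\end{align}
In particular, for $s\wL\ge4$ and $N_*=\lfloor s\wL/2\rfloor-2$,
\begin{align}\label{resopt}
\Delta_{N_*}(t)\le16\sqrt{\kappa s\wL}\;\wL t\;e^{-s\wL/2}.
\end{align}

Expectation values of conserved quantities can be followed to twice this order, which doubles the exponent.

\textbf{Result 2.} Let $s\wL\ge3$ and
\begin{align}\label{eta}
\eta(t)=\kappa\Big[\frac{2}{s\wL}+8\sqrt{s\wL}\;\wL t\;e^{-s\wL}\Big].
\end{align}
Then $|Q(t)|\le\wL\eta(t)$ for all $t\ge0$. If a unitary system operator $Z$ satisfies $ZW(\theta)Z^\dagger=W(\theta+\theta_0)$ for some $\theta_0$, then also $|\av{Z}_t-\av{Z}_0|\le\eta(t)$.

Both results rest on two facts. First, the expansion converges in an auxiliary norm that counts commutators with $\HB$ separately from factors of $W$. The coupling then affects $\kappa$ but not the exponent. Second, a term of order $n$ and unit auxiliary norm has an expectation value of at most $\kappa\,n!/s^n$ in the exact state at all times, although the number of emitted bosons grows without limit. The second fact follows from Wick's theorem and unitarity. That combination was used in Refs.~\cite{Nathan,Agerskov} to bound the error of weak-coupling master equations. Here it is applied to products of arbitrarily many derivatives of the field.

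\textit{Application to the spin-boson model:-}
We now take $S=\sigma_z$ and $V=\sigma_x$, so that
\begin{align}\label{sb}
W=[\sigma_z\cos(\xi\sin\theta)+\sigma_y\sin(\xi\sin\theta)](\omega_0+X),
\end{align}
together with the Ohmic density $J(\omega)=\lambda\omega e^{-\omega/\wc}$ used in Ref.~\cite{Restrepo}. Condition~\eqref{gamma} then holds for every $r<1/\wc$, at all $\lambda$ and $\beta$. Results 1 and 2 therefore apply with $s$ arbitrarily close to $1/\wc$. The heating bound is matched from below.

\textbf{Result 3.} Fix $\omega_0$, $\wc$, $\lambda>0$, $0<\beta\le\infty$, and $\xi$ with $\mathcal J_1(\xi)\ne0$, where $\mathcal J_l$ is the Bessel function. There are $c>0$ and $\omega_*$ such that, for all $\wL\ge\omega_*$, all $t\ge1/\wc$ and every initial state of the spin,
\begin{align}\label{lower}
Q(t)\ge c\,\wL^2e^{-\wL/\wc}\,t-\beta^{-1}\ln2 .
\end{align}
Let $\mathcal P$ be the absorbed power, defined as either the upper or the lower limit of $Q(t)/t$ for $t\to\infty$. Together with Result 2, this gives
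\begin{align}\label{exponent}
\lim_{\wL\to\infty}\frac{\ln\mathcal P}{\wL}=-\frac1{\wc}.
\end{align}

At weak coupling this exponent is expected from the golden rule for emitting one boson of frequency $\wL$~\cite{Grifoni,Kofman}. Equation~\eqref{exponent} shows that multiboson processes and thermal fluctuations leave it unchanged at any finite coupling and temperature. It holds in particular at the zeros of $\mathcal J_0(\xi)$, where the first-order effective Hamiltonian decouples the spin from the bath.

\textit{Effect of the higher order terms in $1/\wL$:-}
For the class~\eqref{rot}, let $H^{\text F}$ and $K(t)$ be the first-order effective Hamiltonian and kick operator of Ref.~\cite{Restrepo}. Our estimates give, uniformly in $t\ge0$,
\begin{align}\label{first}
\big\|\psi(t)-e^{-\ii K(t)}e^{-\ii H^{\text F}t}e^{\ii K(0)}\psi_0\big\|
=\mathcal O\Big(\frac{1+t}{\wL^{2}}\Big).
\end{align}
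This justifies the closed form for $t\ll\wL^2$. The higher orders extend the static description to exponentially long times.

They do not produce relaxation. Equation~\eqref{sb} obeys $\sigma_zW(\theta)\sigma_z=W(\theta+\pi)$, so Result 2 applies to $Z=\sigma_z$, in the manner of the emergent symmetries of Ref.~\cite{Else}. For every $s<1/\wc$, the populations in the rotating frame stay within $\mathcal O(1/\wL)$ of their initial values up to $t=e^{s\wL}$. The population transfer found at first order in Ref.~\cite{Restrepo} thus remains small throughout this interval.

No choice of order can improve the exponent in Eq.~\eqref{resopt} for the class~\eqref{model}. Take the Ohmic bath, $h=0$, $S(\theta)=\sigma_z\cos\theta$ and $\sigma_z\varphi=\varphi$. Then, for \emph{every} $N$ and every $t=nT\ge1/\wc$,
\begin{align}\label{optimal}
\Delta_N(t)^2\ge1-e^{-tJ(\wL)/15}.
\end{align}
At times of order one, the smallest error attainable in this example is therefore $\exp[-(1+o(1))\wL/2\wc]$.

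Baths with a sharper cutoff absorb less. If $J$ vanishes above a frequency $\omega_{\text D}$ and $C$ is integrable, we may let $s$ grow with $\wL$ in Result 2. This yields
\begin{align}\label{gaplaw}
|\mathcal P|\le\exp\Big[-(1-o(1))\frac{\wL}{\omega_{\text D}}\ln\wL\Big],
\end{align}
a nonperturbative bound with the form of the energy gap law for multiphonon emission~\cite{Englman}.

\textit{Stroboscopic simulation:-}
Reference~\cite{Restrepo} proposed reading the driven dynamics as the static evolution of a family of observables. Result 1 gives this proposal an error guarantee. For a bounded observable $O$ of system and bath and $0\le\tau<T$, let $O_\tau=U(\tau)^\dagger OU(\tau)$. Since $U(\tau+nT)=U(\tau)U(nT)$,
\begin{multline}
\big|\av{O}_{\tau+nT}-\av{e^{\ii H^{[N]}nT}O_\tau e^{-\ii H^{[N]}nT}}_0\big|\\
\le2\|O\|\,\Delta_N(nT).
\end{multline}
For the Ohmic bath and $N=N_*$, an accuracy $\zeta$ up to time $t$ is reached with $\wL=(2\wc+o(1))\ln(t/\zeta)$ as $t/\zeta\to\infty$. The bound at any fixed order requires a power of $t/\zeta$.

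\textit{Conclusion and outlook:-}
We have extended the first-order solution of Ref.~\cite{Restrepo} to an exponentially accurate static description of system and bath, and determined the heating exponent of the driven spin-boson model at arbitrary coupling. The results have limits. The higher-order Hamiltonians are explicit, but we do not solve them in closed form. The system operators must be bounded and the bath correlations must decay. The constant $\kappa$ is large and grows with $v$, so the bounds are mainly of asymptotic value and are not uniform in the size of a many-body system. We have not determined the subexponential factor in $\mathcal P$, nor proved a lower bound at the zeros of $\mathcal J_1$. It also remains open whether the full state follows the static evolution between the times $e^{\wL/2\wc}$ and $e^{\wL/\wc}$.

\begin{thebibliography}{99}

\bibitem{Shirley} J.~H. Shirley, Phys. Rev. {\bf 138}, B979 (1965).

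\bibitem{Casas} F.~Casas, J.~A. Oteo, and J.~Ros, J. Phys. A {\bf 34}, 3379 (2001).

\bibitem{Bukov} M.~Bukov, L.~D'Alessio, and A.~Polkovnikov, Adv. Phys. {\bf 64}, 139 (2015).

\bibitem{Eckardt} A.~Eckardt and E.~Anisimovas, New J. Phys. {\bf 17}, 093039 (2015).

\bibitem{Kohler} S.~Kohler, T.~Dittrich, and P.~H\"anggi, Phys. Rev. E {\bf 55}, 300 (1997).

\bibitem{Grifoni} M.~Grifoni and P.~H\"anggi, Phys. Rep. {\bf 304}, 229 (1998).

\bibitem{Kofman} A.~G. Kofman and G.~Kurizki, Phys. Rev. Lett. {\bf 87}, 270405 (2001).

\bibitem{Restrepo} S.~Restrepo, J.~Cerrillo, V.~M. Bastidas, D.~G. Angelakis, and T.~Brandes, Phys. Rev. Lett. {\bf 117}, 250401 (2016).

\bibitem{Neishtadt} A.~I. Neishtadt, J. Appl. Math. Mech. {\bf 48}, 133 (1984).

\bibitem{Ramis} J.-P. Ramis and R.~Sch\"afke, Nonlinearity {\bf 9}, 353 (1996).

\bibitem{Matthies} K.~Matthies and A.~Scheel, Trans. Amer. Math. Soc. {\bf 355}, 747 (2003).

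\bibitem{Kuwahara} T.~Kuwahara, T.~Mori, and K.~Saito, Ann. Phys. {\bf 367}, 96 (2016).

\bibitem{Abanin} D.~Abanin, W.~De~Roeck, W.~W. Ho, and F.~Huveneers, Commun. Math. Phys. {\bf 354}, 809 (2017).

\bibitem{Else} D.~V. Else, B.~Bauer, and C.~Nayak, Phys. Rev. X {\bf 7}, 011026 (2017).

\bibitem{Burgarth} D.~Burgarth, R.~Hillier, D.~Lonigro, and L.~Richter, arXiv:2605.23734 (2026).

\bibitem{Hahn} A.~Hahn, D.~Burgarth, and D.~Lonigro, arXiv:2409.15743 (2024).

\bibitem{Balmaseda} A.~Balmaseda, D.~Lonigro, and J.~M. P\'erez-Pardo, arXiv:2608.31090 (2026).

\bibitem{Araki} H.~Araki and E.~J. Woods, J. Math. Phys. {\bf 4}, 637 (1963).

\bibitem{Tamascelli} D.~Tamascelli, A.~Smirne, J.~Lim, S.~F. Huelga, and M.~B. Plenio, Phys. Rev. Lett. {\bf 123}, 090402 (2019).

\bibitem{Nathan} F.~Nathan and M.~S. Rudner, Phys. Rev. B {\bf 102}, 115109 (2020).

\bibitem{Agerskov} J.~Agerskov and F.~Nathan, arXiv:2603.04504 (2026).

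\bibitem{Englman} R.~Englman and J.~Jortner, Mol. Phys. {\bf 18}, 145 (1970).

\bibitem{Mikami} T.~Mikami et~al., Phys. Rev. B {\bf 93}, 144307 (2016).

\bibitem{Reed} M.~Reed and B.~Simon, {\em Methods of Modern Mathematical Physics II}, Academic Press, 1975, Theorem X.3.

\bibitem{Bratteli} O.~Bratteli and D.~W. Robinson, {\em Operator Algebras and Quantum Statistical Mechanics 2}, Springer, 1997, Sec.~5.3.

\bibitem{Mascherpa} F.~Mascherpa, A.~Smirne, S.~F. Huelga, and M.~B. Plenio, Phys. Rev. Lett. {\bf 118}, 100401 (2017).

\bibitem{Jarzynski} C.~Jarzynski, Phys. Rev. Lett. {\bf 78}, 2690 (1997).

\end{thebibliography}

\begin{widetext}

\section*{\large Supplemental Material}

Throughout, an overline denotes the mean over $\theta$, and
\begin{equation}
x=\frac sr<1,\qquad y=\frac{1-x}{16v},\qquad \mu=vy=\frac{1-x}{16},\qquad w=\frac{2s}{y}.
\end{equation}

\subsection{Field polynomials}

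Let $X(z)=e^{\ii z\HB}Xe^{-\ii z\HB}=a(z)+a(z)^\dagger$, where $a(z)=\int\sqrt{J_\beta}\,e^{-\ii\omega z}a_\omega\,d\omega$ and $[a(z),a(z')^\dagger]=C(z-z')$. Let $\mathcal D$ be the common domain of all powers of $\mathcal N=1+\int(1+|\omega|)a_\omega^\dagger a_\omega\,d\omega$. Since $C$ is smooth, all moments of $J_\beta$ are finite. Hence $\HB$, $X(z)$ and the derivatives of $X(z)$ map $\mathcal D$ into itself, continuously for the family of norms $\|\mathcal N^p\cdot\|$.

Let $\tilde U(t,t')$ be the unitary propagator in the interaction picture, generated by $h(\wL u)+S(\wL u)X(u)$. Then $\psi(t)=e^{-\ii\HB t}\tilde U(t,0)\psi_0$. The usual bounds on creation and annihilation operators show that the $n$th Dyson term of $\tilde U(t,0)\psi_0$ has $\|\mathcal N^p\cdot\|\le(n+1)^p(2vg_pt)^n/\sqrt{n!}$, where $g_p=1+\|(1+|\omega|)^p\sqrt{J_\beta}\|_2$. Thus $\psi(t)$ lies in $\mathcal D$ and solves the Schr\"odinger equation in each of these norms. All operator identities below are meant on $\mathcal D$.

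A \emph{word of type} $(m,k)$ is an operator
\begin{equation}
\mathcal X=\partial_{I_1}\cdots\partial_{I_k}\,X(z_1)\cdots X(z_m)\big|_{z=0},\qquad
\partial_I=\sum_{i\in I}\frac{\partial}{\partial z_i},\qquad I_j\subseteq\{1,\dots,m\}.
\end{equation}
The identity has type $(0,0)$. A product of words is a word, and the types add. The adjoint of a word is a word of the same type. The operator $\delta\mathcal X$ is a word of type $(m,k+1)$, with $I_{k+1}=\{1,\dots,m\}$. It is essential that we count it as one word and do not expand it by the Leibniz rule.

We say that $F$ has degree at most $n$ if it is a finite sum $\sum_jO_j\mathcal X_j$, with bounded system operators $O_j$ and $m_j+k_j\le n$. We define
\begin{equation}
|F|_n=\inf\sum_j\|O_j\|\,x^{k_j}y^{n-k_j},
\end{equation}
where the infimum runs over all such representations. There are finitely many words with $m+k\le n$, and $|\cdot|_n$ is a continuous seminorm of their coefficients. It therefore obeys the triangle inequality for integrals. If the coefficients depend continuously on $\theta$, we include a supremum over $\theta$ in $|F|_n$.

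For a formal series $F=\sum_n\epsilon^nF_n$ in which $F_n$ has degree at most $n$, let $\nn F=\sum_n|F_n|_n$. The properties of words give
\begin{equation}\label{rules}
\nn{FG}\le\nn F\,\nn G,\qquad \nn{F^\dagger}=\nn F,\qquad \nn{\epsilon\,\delta F}\le x\,\nn F,\qquad \nn{\epsilon W}\le\mu .
\end{equation}

\subsection{High frequency expansion to all orders}

We first solve the Floquet equation with the normalization $\overline B=1$, as in Brillouin-Wigner theory~\cite{Mikami}. Let $\mathcal I$ be the antiderivative with zero mean, so that $\mathcal Ie^{\ii l\theta}=e^{\ii l\theta}/\ii l$ for $l\ne0$ and $\mathcal I1=0$. For $k\ge1$, $\mathcal I^k$ is a convolution. By the Cauchy-Schwarz inequality, the mean modulus of its kernel is at most $(\sum_{l\neq0}l^{-2k})^{1/2}<2$. Consequently
\begin{equation}
\mathcal G=\sum_{k\ge0}(-\epsilon\delta)^k\,\mathcal I^{k+1}\qquad\text{satisfies}\qquad
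(\partial_\theta+\epsilon\delta)\,\mathcal GF=F-\overline F,\qquad
\nn{\mathcal GF}\le\frac{2}{1-x}\nn F .
\end{equation}
Define $B=1+b$ and $E$ by
\begin{equation}\label{bloch}
E=\overline{BW},\qquad b=\ii\,\mathcal G\,[B\,\epsilon W-\epsilon E\,b].
\end{equation}
These equations determine each $b_n$ uniquely from the lower orders, with $b_0=0$ and $\overline b=0$. Applying $\partial_\theta+\epsilon\delta$ to the second one gives
\begin{equation}\label{Beq}
\partial_\theta B=\ii\epsilon\,[BH-(\HB+E)B].
\end{equation}
By Eqs.~\eqref{rules} and \eqref{bloch}, the partial sums $q_n=\sum_{j\le n}|b_j|_j$ obey
\begin{equation}
q_n\le\frac{2\mu}{1-x}(1+q_{n-1})^2=\frac18(1+q_{n-1})^2,\qquad q_0=0 .
\end{equation}
Induction gives $q_n\le1/4$. Therefore $\nn b\le1/4$, $\nn{B^{-1}}\le4/3$ and $\nn{\epsilon E}\le5/64$. The series
\begin{equation}\label{PhiH}
\Phi^H=B^{-1}\epsilon(\HB+E)B-\epsilon\HB=B^{-1}(\epsilon EB-\ii\epsilon\,\delta b)
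\end{equation}
has no term of order zero, and $\nn{\Phi^H}\le\frac43(\frac{25}{256}+\frac14)<\frac12$.

Now put $P=B(0)^{-1}B$ and $\epsilon D=\Phi^H(0)$. By Eq.~\eqref{Beq}, this pair solves Eq.~\eqref{floquet}, so it is the unique solution of the recursion~\eqref{recursion}. We have shown that
\begin{equation}\label{PD}
\nn P\le\tfrac53,\qquad\nn{\epsilon D}\le\tfrac12 .
\end{equation}

Each $D_n$ is symmetric. Indeed, $\Pi=PP^\dagger$ satisfies $\partial_\theta\Pi=-\ii\epsilon[(\HB+D)\Pi-\Pi(\HB+D^\dagger)]$, with $\Pi_0=1$ and $\Pi(0)=1$. If $\Pi_1,\dots,\Pi_n$ vanish, then $\partial_\theta\Pi_{n+1}=-\ii(D_n-D_n^\dagger)$. Periodicity forces $D_n=D_n^\dagger$ and then $\Pi_{n+1}=0$, which closes the induction.

The operator $H^{[N]}\oplus(-H^{[N]})$ has equal deficiency indices, so a self-adjoint extension exists in the doubled space. No enlargement is needed for Eq.~\eqref{sb}. There, complex conjugation maps $H(\theta)$ to $H(-\theta)$. By uniqueness of the recursion it maps $P(\theta)$ to $P(-\theta)$ and leaves $D$ unchanged. As in Ref.~\cite{Burgarth}, we can then use von Neumann's theorem that a symmetric operator commuting with a conjugation has self-adjoint extensions~\cite{Reed}.

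\subsection{Moments of the bath along the exact evolution}

Let $F$ and $G$ have degrees at most $n$ and $n'$. We show that, for all $t\ge0$ and all $\wL$,
\begin{align}
|\av F_t|&\le\kappa\,|F|_n\,\frac{n!}{s^n},\label{mom1}\\
\|FG\psi(t)\|&\le\sqrt\kappa\,|F|_n|G|_{n'}\;n!\,n'!\,\Big(\frac2s\Big)^{n+n'}.\label{mom2}
\end{align}

Commuting annihilation operators through the Dyson series until they reach the vacuum gives
\begin{equation}\label{pull}
a(z_1)\cdots a(z_p)\,\tilde U(t,0)\psi_0=(-\ii)^p\int_{[0,t]^p}d^pu\,\prod_{i=1}^pC(z_i-u_i)\;\tilde U[u_1,\dots,u_p]\,\psi_0 .
\end{equation}
Here $\tilde U[u_1,\dots,u_p]$ is the propagator from $0$ to $t$ with $S(\wL u_i)$ inserted at each time $u_i$. By unitarity its norm is at most $v^p$.

The expectation $\av{O\,X(z_1)\cdots X(z_m)}_t$ equals that of $O\,X(t+z_1)\cdots X(t+z_m)$ in the vector $\tilde U(t,0)\psi_0$. We bring this product to normal order and apply Eq.~\eqref{pull} to both the bra and the ket. The result is a finite sum of diagrams. In each diagram, every index $i$ belongs to exactly one \emph{line}, of one of three kinds:
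\begin{itemize}
\item a pair $i<j$, with factor $C(z_i-z_j)$;
\item a single index acting on the ket, with factor $C(t+z_i-u_i)$;
\item a single index acting on the bra, with factor $C(t+z_i-u_i)^*$.
\end{itemize}
If there are $p$ single indices, the product of these factors is integrated over $u\in[0,t]^p$ against a function of modulus at most $\|O\|v^p$. That function does not depend on $z$. A line differentiated $q$ times therefore contributes at most $c_q$ at $z=0$, for every $t$.

On any line, $\partial_I$ acts as $0$ or $\pm1$ times one derivative. For a diagram with $L$ lines, the Leibniz rule then bounds the effect of $\partial_{I_1}\cdots\partial_{I_k}$ by
\begin{equation}\label{leibniz}
\|O\|v^p\sum_{k_1+\dots+k_L=k}k!\prod_{\ell=1}^L\frac{c_{k_\ell}}{k_\ell!}\le\|O\|v^p\,\frac{k!}{r^k}\,\gamma^L .
\end{equation}
The sum of $v^p\gamma^L$ over all diagrams equals $m!$ times the coefficient of $\zeta^m$ in $e^{2v\gamma\zeta+\gamma\zeta^2/2}$. This series has nonnegative coefficients, so evaluating it at $\zeta=w$ bounds the sum by $\kappa e^{-w}m!/w^m$. For a word of type $(m,k)$ we obtain
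\begin{equation}
|\av{O\mathcal X}_t|\le\kappa e^{-w}\|O\|\,\frac{k!}{r^k}\,\frac{m!}{w^m}.
\end{equation}
Let $j=n-m-k\ge0$. We use $k!\,m!\le n!/j!$, $r^{-k}=x^ks^{-k}$, $w^{-m}\le w^j(y/s)^{n-k}$ and $w^j/j!\le e^w$. The right-hand side is then at most $\kappa\|O\|x^ky^{n-k}n!/s^n$. Summing over a representation of $F$ proves Eq.~\eqref{mom1}.

For Eq.~\eqref{mom2}, consider a product of four terms $O_i\mathcal X_i$ of types $(m_i,k_i)$, with $m_i+k_i\le n_i$. A derivative belonging to the $i$th word acts only on lines that touch this word, and each line touches at most two words. Let $\hat\gamma(\zeta)=\sum_qc_q\zeta^q/q!$. The Leibniz sum in Eq.~\eqref{leibniz} is now replaced by $\prod_ik_i!$ times the coefficient of $\prod_i\zeta_i^{k_i}$ in
\begin{equation}
\prod_{\ell=1}^L\hat\gamma\Big(\sum_{i\,:\,\ell\text{ touches word }i}\zeta_i\Big).
\end{equation}
Evaluation at $\zeta_i=r/2$ bounds it by $\gamma^L\prod_ik_i!\,(2/r)^{k_i}$. We sum over diagrams as before and use $(\sum_im_i)!\le\prod_i4^{m_i}m_i!$. This gives
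\begin{equation}
\Big|\Big\langle\prod_{i=1}^4O_i\mathcal X_i\Big\rangle_t\Big|
\le\kappa e^{-w}\prod_{i=1}^4\|O_i\|\,k_i!\Big(\frac2r\Big)^{k_i}m_i!\Big(\frac4w\Big)^{m_i}
\le\kappa\prod_{i=1}^4\|O_i\|\,x^{k_i}y^{n_i-k_i}\,n_i!\Big(\frac2s\Big)^{n_i}.
\end{equation}
The last step uses $4/w=2y/s$ and $(w/4)^j/j!\le e^{w/4}$. Applying this bound to $\av{G^\dagger F^\dagger FG}_t$ proves Eq.~\eqref{mom2}.

\subsection{Derivation of the error bound for the evolution operator}

The vector $\phi(t)=P^{[N]}(\wL t)\psi(t)$ lies in $\mathcal D$ and satisfies $\dot\phi=-\ii H^{[N]}\phi+\wL R\psi$, where $R=\partial_\theta P^{[N]}-\ii\epsilon[P^{[N]}H-H^{[N]}P^{[N]}]$. For any self-adjoint extension of $H^{[N]}$, we may differentiate $e^{\ii H^{[N]}t}\phi(t)$ and integrate to obtain
\begin{equation}\label{duhamel}
\Delta_N(t)\le\wL\int_0^t\|R(\wL u)\psi(u)\|\,du .
\end{equation}
As in Ref.~\cite{Burgarth}, the remainder acts on the exact state, so only unitarity of the static evolution is needed. The recursion~\eqref{recursion} cancels all orders of $R$ up to $N+1$ and leaves
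\begin{equation}
R=\epsilon^{N+2}(\delta P_{N+1}-\ii P_{N+1}W)+\ii\sum_{\substack{j\le N,\ n\le N+1\\ j+n\ge N+1}}\epsilon^{j+1+n}D_jP_n .
\end{equation}
Let $f(n)=n!\,(2/s\wL)^n$. This function is nonincreasing for $0\le n\le N+2$, because $N+2\le s\wL/2$. For each term of the sum we therefore have $f(j+1)f(n)\le f(j+1)f(N+1-j)\le f(N+2)$. The operator $D_j$ has degree at most $j+1$, so Eqs.~\eqref{mom2} and \eqref{PD} give
\begin{equation}
\|R\psi(u)\|\le\sqrt\kappa\,f(N+2)\,\big(x+\mu+\nn{\epsilon D}\big)\nn P\le3\sqrt\kappa\,f(N+2).
\end{equation}
This proves Eq.~\eqref{resN}. For $z\ge1$ and $M=\lfloor z\rfloor$, Stirling's bound gives
\begin{equation}\label{stirling}
M!/z^M\le M!/M^M\le e\sqrt M\,e^{-M}\le e^2\sqrt z\,e^{-z}.
\end{equation}
Taking $z=s\wL/2$ proves Eq.~\eqref{resopt}.

\subsubsection{The first-order solution}

For Eq.~\eqref{rot}, the operators of Ref.~\cite{Restrepo} are $H^{\text F}=\HB+\overline W$ and $K=\epsilon\,\mathcal IW$. Equation~\eqref{bloch} gives $\epsilon B_1=\ii K$, $E_0=\overline W$ and $E_1=\sum_{l>0}l^{-1}[S^{(l)},S^{(-l)}](\omega_0+X)^2$, where $S(\theta)=\sum_lS^{(l)}e^{\ii l\theta}$. The identity $S(\pi-\theta)=S(\theta)$ implies $S^{(-l)}=(-1)^lS^{(l)}$, so $E_1=0$.

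We repeat the argument above with $N=1$ and with $(B,E)$ in place of $(P,D)$. Writing $B^{[1]}=1+\ii K+\epsilon^2B_2$, we find
\begin{equation}
\big\|B^{[1]}(\wL t)\psi(t)-e^{-\ii H^{\text F}t}B^{[1]}(0)\psi_0\big\|=\mathcal O(\epsilon^2t).
\end{equation}
By Taylor's theorem and Eq.~\eqref{mom2}, $\|(e^{\ii K}-B^{[1]})\psi(t)\|\le\frac12\|K^2\psi(t)\|+\epsilon^2\|B_2\psi(t)\|=\mathcal O(\epsilon^2)$, uniformly in $t$. Using this at times $0$ and $t$ proves Eq.~\eqref{first}.

\subsection{Derivation of the upper bounds on heating and relaxation}

Let $O$ be independent of $\theta$ and commute with $\HB+E$. By Eq.~\eqref{Beq}, the formal series $Y=B^{-1}OB$ satisfies
\begin{equation}\label{conserved}
\partial_\theta Y+\ii\epsilon[H,Y]=0 .
\end{equation}
One choice is $O=\epsilon(\HB+E)$, for which $Y=\epsilon\HB+\Phi^H$. Another is $O=Z$. Indeed, $\mathcal G$ and the mean commute with shifts of $\theta$, so uniqueness in Eq.~\eqref{bloch} gives $ZB(\theta)Z^\dagger=B(\theta+\theta_0)$ and $ZEZ^\dagger=E$. In this case $Y=Z+B^{-1}[Z,b]$, and $\nn{B^{-1}[Z,b]}\le2/3$.

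In both cases $Y=O_0+\sum_{n\ge1}\epsilon^n\Phi_n$, with $\nn\Phi\le1$ and $O_0=\epsilon\HB$ or $Z$. Let $M=\lfloor s\wL\rfloor\ge3$, and let $Y^{<}$ be the truncation of $Y$ at order $M-1$. Only one term survives when we insert $Y^<$ into Eq.~\eqref{conserved}, so that
\begin{equation}
\frac{d}{dt}\av{Y^<(\wL t)}_t=\wL\,\epsilon^M\av{\delta\Phi_{M-1}+\ii[W,\Phi_{M-1}]}_t .
\end{equation}
The operator on the right has $|\cdot|_M\le x+2\mu\le1$. By Eqs.~\eqref{mom1} and \eqref{stirling},
\begin{equation}
\Big|\frac{d}{dt}\av{Y^<}_t\Big|\le8\kappa\,\wL\sqrt{s\wL}\,e^{-s\wL},\qquad
|\av{Y^<-O_0}_t|\le\kappa\max_{1\le n<M}\frac{n!}{(s\wL)^n}=\frac{\kappa}{s\wL}.
\end{equation}
Integrating the first inequality and using the second at both ends gives $|\av{O_0}_t-\av{O_0}_0|\le\eta(t)$. Since $\av{\HB}_0=0$, this proves Result 2.

Suppose now that $J$ vanishes above $\omega_{\text D}$ and that $C$ is integrable. Then $|C^{(k)}(0)|\le\omega_{\text D}^kC(0)$, and Bernstein's inequality gives $\|C^{(k)}\|_1\le\omega_{\text D}^k\|C\|_1$. Hence $\gamma\le c_0e^{r\omega_{\text D}}$. Fix $x<1$ and take $r=x\ln(\wL)/\omega_{\text D}$ and $s=xr$. Then $\ln\kappa=\mathcal O(\wL^x\ln^2\wL)$, while $s\wL=x^2\wL\ln(\wL)/\omega_{\text D}$. As $x$ can be taken arbitrarily close to $1$, Eq.~\eqref{gaplaw} follows.

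\subsection{Calculation of the heating exponent for the spin-boson model}

\subsubsection{The Ohmic correlation function}

Expanding the Bose function and writing $\tau_j=1/\wc+j\beta$, we have
\begin{equation}
C(t)=\lambda\sum_{j\ge0}(\tau_j+\ii t)^{-2}+\lambda\sum_{j\ge1}(\tau_j-\ii t)^{-2},
\end{equation}
where only $j=0$ remains at $\beta=\infty$. With $\Sigma=\sum_j\tau_j^{-2}<\infty$, this gives $|C^{(k)}(0)|\le2\lambda\Sigma\,(k+1)!\,\wc^k$ for $k\ge0$, and $\|C^{(k)}\|_1\le2\pi\lambda\Sigma\,(k+1)!\,\wc^{k-1}$ for $k\ge1$. For $k=0$, the Cauchy-Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{sobolev}
\|C\|_1^2\le2\pi^2\big(\|J_\beta\|_2^2+\|\partial_\omega J_\beta\|_2^2\big)<\infty .
\end{equation}
Condition~\eqref{gamma} thus holds for every $r<1/\wc$, and Result 2 gives the upper bound in Eq.~\eqref{exponent}. It remains to prove Eq.~\eqref{lower}. The constants below may depend on $\omega_0$, $\wc$, $\lambda$, $\beta$ and $\xi$, but not on $t$, $\wL$ or $\varphi$.

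\subsubsection{Emission near the driving frequency}

The argument leading to Eq.~\eqref{pull}, applied to a single $a_\omega$, gives the exact formula
\begin{equation}\label{heat}
Q(t)=\int\omega J_\beta(\omega)\,p(\omega)\,d\omega,\qquad
p(\omega)=\Big\|\int_0^te^{\ii\omega u}\,U(u)^\dagger S(\wL u)\psi(u)\,du\Big\|^2 .
\end{equation}
Since $S(\theta)$ is unitary, Plancherel's theorem gives $\int p\,d\omega=2\pi t$. Define $f_l(u)=U(u)^\dagger S^{(l)}\psi(u)$ and $\hat f_l(\nu)=\int_0^te^{\ii\nu u}f_l(u)\,du$, so that $p(\omega)=\|\sum_l\hat f_l(\omega+l\wL)\|^2$. The sum $\sum_l\|S^{(l)}\|$ is finite because $S(\theta)$ is smooth. Moreover $S^{(-1)}=\ii\mathcal J_1(\xi)\sigma_y$, so $\int\|\hat f_{-1}\|^2d\nu=2\pi\mathcal J_1^2t$ for every state.

The vectors $f_l$ vary slowly. We have $\dot f_l=\ii U^\dagger[W,S^{(l)}]\psi$, and Eq.~\eqref{mom2} bounds $2\|(\omega_0+X)\psi(u)\|$ by a constant $\Lambda$. Hence $\|\dot f_l\|\le\Lambda\|S^{(l)}\|$. Integration by parts and Plancherel's theorem give, for any $\nu_0>0$,
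\begin{equation}
\int_{|\nu|\ge\nu_0}\|\hat f_l\|^2d\nu\le\|S^{(l)}\|^2\Big(\frac{16}{\nu_0}+\frac{4\pi\Lambda^2t}{\nu_0^2}\Big).
\end{equation}
If $\wL\ge2\nu_0$ and $|\omega-\wL|\le\nu_0$, then $|\omega+l\wL|\ge\nu_0$ for all $l\ne-1$. The triangle inequality in $L^2$ yields
\begin{equation}
\Big(\int_{|\omega-\wL|\le\nu_0}p\,d\omega\Big)^{1/2}\ge\big(2\pi\mathcal J_1^2t\big)^{1/2}-\Big(\frac{16}{\nu_0}+\frac{4\pi\Lambda^2t}{\nu_0^2}\Big)^{1/2}\sum_l\|S^{(l)}\| .
\end{equation}
We fix $\nu_0$, independently of $\wL$, so large that the integral on the left is at least $\pi\mathcal J_1^2t$ for all $t\ge1/\wc$.

Let $0\le\chi_0\le1$ be a smooth function that equals $1$ on $[-\nu_0,\nu_0]$ and vanishes outside $[-2\nu_0,2\nu_0]$. Put $\chi(\omega)=\chi_0(|\omega|-\wL)$. Inserting $\chi$ and $1-\chi$ in Eq.~\eqref{heat} splits the heat as $Q=Q_1+Q_2$. For large $\wL$, the density $J_\beta$ is bounded above and below by positive multiples of $J(\wL)$ on the positive part of the support of $\chi$. On the negative part it is $\mathcal O(e^{-\beta\wL}J(\wL))$. Since $\int p\,d\omega=2\pi t$, the negative part is negligible. There is thus a constant $c'>0$ such that, for large $\wL$,
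\begin{equation}\label{Q1}
Q_1(t)\ge c'\,\wL J(\wL)\,t\qquad(t\ge1/\wc).
\end{equation}

\subsubsection{Heat exchanged with the remaining modes}

At zero temperature $Q_2\ge0$, and Eq.~\eqref{lower} follows. At positive temperature we must show that the energy in Eq.~\eqref{Q1} is not drawn from the other modes.

The one-particle isometry $g\mapsto(\sqrt\chi\,g,\sqrt{1-\chi}\,g)$ commutes with multiplication by $\omega$. It maps our model to one with two independent baths, with $X=X_1+X_2$ and densities $\chi J_\beta$ and $(1-\chi)J_\beta$. In that model $Q_2=\av{H_{\text B,2}}_t$. Both baths are thermal at inverse temperature $\beta$, because $\chi$ is even. Applying Eq.~\eqref{sobolev} to $\chi J_\beta$ shows that the correlation function of the first bath obeys $\|C_1\|_1=\mathcal O(J(\wL))$.

We use the KMS condition in the following form~\cite{Bratteli}. If $F$ belongs to the von Neumann algebra generated by the fields $X_2(u)$, then $F\Omega_2$ is in the domain of $e^{-\beta H_{\text B,2}/2}$ and $\|e^{-\beta H_{\text B,2}/2}F\Omega_2\|=\|F^\dagger\Omega_2\|$. For a $2\times2$ matrix $F$ with entries in this algebra, we apply the identity to the two entries of the column selected by $\varphi$. This gives
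\begin{equation}\label{kms}
\big\|e^{-\beta H_{\text B,2}/2}F(\varphi\otimes\Omega_2)\big\|^2\le2\|F\|^2 .
\end{equation}
Expanding the exact state in the coupling to the first bath only, we have
\begin{equation}
\tilde U(t,0)\psi_0=\sum_{j\ge0}(-\ii)^j\int_{0<u_1<\dots<u_j<t}d^ju\;\tilde U_2[u_1,\dots,u_j](\varphi\otimes\Omega_2)\otimes X_1(u_j)\cdots X_1(u_1)\Omega_1 .
\end{equation}
Here $\tilde U_2[u_1,\dots,u_j]$ is the interaction-picture propagator of the spin and the second bath, with insertions of $S$. It is a unitary matrix of the kind covered by Eq.~\eqref{kms}.

We insert this series on both sides of $\av{e^{-\beta H_{\text B,2}}}_t$. By Eq.~\eqref{kms} and the Cauchy-Schwarz inequality, the spin and the second bath contribute a factor of modulus at most $2$ to each term. By Wick's theorem, the first bath contributes at most a sum over pairings of products of $|C_1|$, which is symmetric in all time arguments. Each pair integrates over $[0,t]^2$ to at most $\Gamma=t\|C_1\|_1$. Summing the series as in Ref.~\cite{Mascherpa}, we find
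\begin{equation}
\av{e^{-\beta H_{\text B,2}}}_t\le2\sum_{n\ge0}\ \sum_{j+j'=2n}\frac{(2n-1)!!}{j!\,j'!}\,\Gamma^n=2e^{2\Gamma}.
\end{equation}
The termwise estimate is justified by absolute convergence and by the closedness of $e^{-\beta H_{\text B,2}/2}$. As in the derivation of the second law from a fluctuation relation~\cite{Jarzynski}, Jensen's inequality now gives
\begin{equation}
\beta Q_2(t)\ge-\ln2-2t\|C_1\|_1=-\ln2-\mathcal O\big(J(\wL)\,t\big).
\end{equation}
The last term is smaller than the right-hand side of Eq.~\eqref{Q1} by a factor of order $1/\wL$. Adding $Q_1$ and $Q_2$ proves Eq.~\eqref{lower}, and with it Eq.~\eqref{exponent}.

\subsection{Optimality of the exponent in the error bound}

In the sector $\sigma_z=1$, the example of the main text has $H=\HB+X\cos\theta$. All commutators of fields are scalars, so Eq.~\eqref{floquet} is solved by a series $P=e^{\ii F}$ in which $F$ and $D$ are linear in the fields up to scalars. Let $\sqrt{J_\beta}\,\ell(\theta,\omega)$ and $\sqrt{J_\beta}\,d(\omega)$ be the coefficients of $a_\omega^\dagger$ in $F$ and $D$. Equation~\eqref{floquet} becomes $\partial_\theta\ell+\ii\epsilon\omega\ell=\epsilon(\cos\theta-d)$, with $\ell=0$ at $\theta=0$ and $\theta=2\pi$. Hence
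\begin{equation}
d(\omega)=\frac{\omega^2}{\omega^2-\wL^2},\qquad
d_N(\omega)=-\sum_{j=1}^{\lfloor N/2\rfloor}\Big(\frac\omega\wL\Big)^{2j},\qquad
d-d_N=\Big(\frac\omega\wL\Big)^{2\lfloor N/2\rfloor}d,
\end{equation}
where $d_N$ is the Taylor polynomial of $d$ in $\epsilon$ that appears in $H^{[N]}$.

At $t=nT$, direct integration shows that the exact state is, up to a phase, the coherent state with amplitude $\alpha=-\sqrt{J_\beta}\,d\,(1-e^{-\ii\omega t})/\omega$. The static evolution gives the coherent state $\alpha_N$ obtained by replacing $d$ with $d_N$. This solution stays in $\mathcal D$, so it is the same for every self-adjoint extension.

For $\omega=\wL+\nu$ with $\nu>0$ we have $|d-d_N|/\omega\ge1/(2\nu)$ for every $N$, and $|1-e^{-\ii\omega t}|=2|\sin(\nu t/2)|$. If also $\nu\le1/t\le\wc$, then $J_\beta(\omega)\ge J(\wL)/e$ and $\sin^2(\nu t/2)\ge\nu^2t^2/5$. Therefore
\begin{equation}
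\|\alpha-\alpha_N\|_2^2\ge\int_0^{1/t}J_\beta(\wL+\nu)\,\frac{\sin^2(\nu t/2)}{\nu^2}\,d\nu\ge\frac{tJ(\wL)}{15}.
\end{equation}
The squared overlap of the two coherent states is $e^{-\|\alpha-\alpha_N\|_2^2}$. The squared distance between two unit vectors is at least one minus their squared overlap, which proves Eq.~\eqref{optimal}.

\end{widetext}

\end{document}
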